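\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{main}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CR}{\mathcal R}
\newcommand{\CB}{\mathcal B}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Classification of sign-changing solutions]
{Classification of the sign-changing solutions of $-\Delta u+|u|^{q-1}u=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive solutions of $-\Delta u+|u|^{q-1}u=0$, $q>1$, in a smooth
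bounded domain are classified by their boundary traces. We take up the
problem without the sign condition. In a simply connected plane domain we
classify all solutions, for every $q>1$ and for a large class of other
absorption terms. Apart from the solutions which equal $\pm\infty$ on
finitely many complementary arcs, they are in 1-1 correspondence with the
formal trigonometric series on the boundary, with no restriction on the
coefficients. In every dimension, the solutions which are
$o(\rho^{-2/(q-1)})$, $\rho$ being the distance to the boundary, are in 1-1
correspondence with a linear space of distributions. Neither correspondence
can be given by weak boundary values: every distribution, zero included, is
the boundary value of infinitely many solutions which are $o(\rho^{-2/q})$.
The exponent $2/q$ is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$. Our
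subject is the set of all solutions, with no condition on their sign, of
\begin{equation}\label{eq}
 -\Delta u+|u|^{q-1}u=0,\qquad q>1 .
\end{equation}
Solutions are functions in $C^2(\Omega)$, and nothing is required of them at
the boundary. Put
$$\rho(x):=\dist(x,\bd),\qquad a:=\frac2{q-1}.$$
By the theorem of Keller \cite{Ke} and Osserman \cite{Os},
\begin{equation}\label{KO}
 |u|\le C\rho^{-a}
\end{equation}
with $C$ independent of $u$. Hence the solutions form a compact set for
locally uniform convergence. This is the topology we use unless another one
is named. For $f\in C(\bd)$ we denote by $S(f)$ the solution in
$C(\bar\Omega)$ with boundary values $f$.

The problem of describing the solutions by data on $\bd$ has been studied
since the early 1990s. The case of measure data was settled by Gmira and
V\'eron \cite{GV}, Le Gall \cite{LG95}, Dynkin and Kuznetsov \cite{DK96} and
Marcus and V\'eron \cite{MVsuper,MVrem}. We write
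$L^q_\rho=L^q(\Omega,\rho\,dx)$.

\begin{known}
A finite measure $\nu$ on $\bd$ is the boundary value of a solution in
$L^q_\rho$ if and only if it vanishes on the sets of zero Bessel capacity
$C_{2/q,q'}$. This solution is unique.
\end{known}

Beyond $L^q_\rho$ the theory was developed for positive solutions. They were
classified by Le Gall \cite{LG97} for $q=N=2$ and by Marcus and V\'eron
\cite{MVsub} for $q<(N+1)/(N-1)$. For larger $q$, suitable notions of trace
were found by Dynkin and Kuznetsov \cite{DK98} and by Marcus and V\'eron
\cite{MVfine}. The classification was then completed by Mselati \cite{Ms} for
$q=2$, by Dynkin \cite{Dy} for $q\le2$ and by Marcus \cite{Ma} for all $q$.

\begin{known}
Each positive solution of \eqref{eq} is an increasing limit of solutions with
measure data. It is uniquely determined by its precise boundary trace, a
Borel measure on $\bd$ which may be unbounded.
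\end{known}

See Ancona and Marcus \cite{AM} for subsequent work on Lipschitz domains and
other nonlinearities. This theory rests on the representation of positive
harmonic functions by measures and on monotone limits, so it does not reach
solutions which oscillate near the boundary. For sign-changing solutions
outside $L^q_\rho$, the classification results known to us concern isolated
singularities \cite{Ve,CMV,GV}. To our knowledge the set of all solutions has
not been described for any domain or any $q$.

Our main result gives such a description in the plane. It applies to
\begin{equation}\label{geq}
 -\Delta u+g(u)=0,
\end{equation}
where
\begin{equation}\label{g}
 \begin{gathered}
 g\in C^1(\R)\text{ is odd, and is positive and convex on }(0,\infty),\\
 \int_1^\infty\Big(\int_0^tg(s)\,ds\Big)^{-1/2}dt<\infty .
 \end{gathered}
\end{equation}
Examples are $|u|^{q-1}u$ with $q>1$, $\sinh u$, and $u\log^\alpha(1+|u|)$
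with $\alpha>2$.

Let $\Omega\subset\C$ be simply connected and let $x_0\in\Omega$. Choose a
conformal map $\Phi$ of the unit disc $\D$ onto $\Omega$ with $\Phi(0)=x_0$,
and use it to identify $\bd$ with the circle $\T$. Denote by $\CT_k$ the space
of trigonometric polynomials
$$p(\theta)=\re\sum_{j=0}^kc_je^{ij\theta},\qquad
 c_0\in\R,\quad c_1,\dots,c_k\in\C .$$
We call $c_k$ the \emph{top coefficient} of $p\in\CT_k$; it may be zero. We
write
$$u\sim_kv\quad\text{if}\quad u(x)-v(x)=O(|x-x_0|^{k+1})
 \text{ as }x\to x_0 .$$
We say that $u=+\infty$ on a subset of $\bd$ if $u$ tends to $+\infty$ at each
of its points, and similarly for $-\infty$. A solution is \emph{of finite
type} if there is a finite set $Z\subset\bd$ such that, on each component of
$\bd\setminus Z$, either $u=+\infty$ or $u=-\infty$. It is \emph{of type $m$}
if the sign changes at exactly $2m$ points of $Z$.

\begin{main}\label{T1}
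Let $\Omega\subset\C$ be a bounded, simply connected $C^2$ domain and let $g$
satisfy \eqref{g}. The solutions of \eqref{geq} are described as follows.

\textup{(a)} For every choice of $2m$ points on $\bd$, $m\ge0$, and of
alternating signs on the complementary arcs, there is exactly one solution of
type $m$ with these signs.

\textup{(b)} If $u$ is not of finite type then, for every $k\ge0$, there is
exactly one $p_k(u)\in\CT_k$ such that $S(p_k(u))\sim_ku$. Furthermore
$S(p_k(u))\to u$.

\textup{(c)} Let $\gamma_k(u)$ be the top coefficient of $p_k(u)$. Then
$$u\longmapsto(\gamma_0(u),\gamma_1(u),\gamma_2(u),\dots)$$
is a homeomorphism of the set of solutions which are not of finite type onto
the full product $\R\times\C\times\C\times\cdots$.

\textup{(d)} If $u=S(f)$ and the Fourier series of $f$ converges uniformly,
then $p_k(u)\to f$ uniformly.
\end{main}

For harmonic functions, the same definitions produce the Fourier coefficients
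of the boundary values and the partial sums of their Fourier series. Thus
$\re\sum\gamma_k(u)e^{ik\theta}$ is a nonlinear Fourier series of $u$ on
$\bd$, and \emph{every formal trigonometric series, however fast its
coefficients grow, is the series of exactly one solution.} The solutions of
finite type correspond to the sequences which terminate with an infinite entry
(Proposition \ref{p:term}).

In arbitrary dimension we classify the solutions that grow more slowly than
the universal bound \eqref{KO}. Let $\PP$ denote the Poisson operator. For
smooth $\Omega$, let $\CB$ be the Banach space of distributions $T$ on $\bd$
such that $\PP T=o(\rho^{-a})$ as $\rho\to0$, with the norm
$\sup\rho^a|\PP T|$.

\begin{main}\label{T2}
Let $\Omega\subset\R^N$ be a bounded $C^\infty$ domain. There is a bijection
$u\mapsto T_u$ of the set of solutions of \eqref{eq} satisfying
$u=o(\rho^{-a})$ onto $\CB$, with $T_0=0$. It is a homeomorphism for the norm
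$\sup\rho^a|u|$. If $0<s\le a$ then
$$u_1-u_2=O(\rho^{-s})\iff \PP(T_{u_1}-T_{u_2})=O(\rho^{-s}),$$
and in this case $u_1-u_2=\PP(T_{u_1}-T_{u_2})+o(\rho^{-s})$.
\end{main}

One might expect that $T_u$ could be taken to be the weak limit of $u$ at the
boundary, as in Theorem A. This is not so. For $y\in\bd$ and small $t\ge0$,
let $u(y,t)$ be the value of $u$ at distance $t$ from $y$ on the inner normal.
We say that $u$ has \emph{weak boundary value} $T$ if $u(\cdot,t)\to T$ in
$\mathcal D'(\bd)$ as $t\to0$.

\begin{main}\label{T3}
Let $\Omega\subset\R^N$ be a bounded $C^\infty$ domain, $q>1$, and let $T$ be
any distribution on $\bd$.

\textup{(a)} For every $f\in C(\bd)$, $S(f)$ is a limit of solutions of
\eqref{eq} which are $o(\rho^{-2/q})$ and have weak boundary value $T$.

\textup{(b)} At most one solution in $L^q_\rho$ has weak boundary value $T$.
In particular there is uniqueness in the class $u=O(\rho^{-s})$ if $s<2/q$.
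\end{main}

Thus there are non-zero solutions with weak boundary value zero, and there are
solutions whose weak boundary value is a Dirac mass, for every $q$. Part (b)
is standard and is included to show that (a) is sharp. From Theorems \ref{T1}
and \ref{T3} (and Proposition \ref{p:Up} for the solutions of finite type) we
get:

\begin{cor}
In a smooth, bounded, simply connected plane domain, the solutions of
\eqref{eq} with any prescribed weak boundary value are dense in the set of all
solutions.
\end{cor}

We point out what is not claimed. For $N\ge3$, and for multiply connected
plane domains, we do not classify the sign-changing solutions with
$\limsup_{\rho\to0}\rho^a|u|>0$. The coefficients $\gamma_k$ depend on $\Phi$,
and $T_u$ depends on some auxiliary choices; see the remark at the end of the
paper.

The proofs draw on the following earlier ideas.

\smallskip
(a) Theorem \ref{T1} is modeled on Schur's algorithm \cite{Sc} and on the
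Markov moment problem \cite{KN}. The solutions of finite type take the place
of finite Blaschke products. They are analogues of the minimal graphs of
Jenkins and Serrin \cite{JS}.

(b) Linearity is replaced by a count of nodal domains, which does not depend
on the size of the potential. Such counts are classical in the plane; see Finn
and Osserman \cite{FO} and Alessandrini \cite{Al}.

(c) Solutions which blow up on an arc are compared by translating one of them,
as in Marcus and V\'eron \cite{MVlarge}. At a jump from $-\infty$ to $+\infty$
we use a small rotation instead.

(d) That weakly convergent data can produce a limit with different data is
known from the reduced limits of Marcus and Ponce \cite{MP} and Bhakta and
Marcus \cite{BM}. In Theorem \ref{T3} we use a transfer from high to low
frequencies, like the one behind norm inflation for the cubic heat equation
\cite{COW}. Iterating such a transfer to obtain non-uniqueness is an idea used
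for other equations in \cite{Ch,CP}.

\section{Preliminaries: on the equation $-\Delta w+Vw=0$ in the plane}

In Sections 2--5, $\Omega$ is as in Theorem \ref{T1}. The supremum norm is
denoted by $\|\cdot\|$. Recall that a non-zero element of $\CT_k$ has at most
$2k$ zeros, counted with multiplicity.

In this section we consider continuous solutions, in the sense of
distributions, of
\begin{equation}\label{lin}
 -\Delta w+Vw=0,\qquad V\ge0\ \text{continuous}.
\end{equation}
Their positive and negative parts $w^\pm$ are subharmonic. The first lemma is
a quantitative form of results of Carleman \cite{Ca} and of Hartman and
Wintner \cite{HW}.

\begin{lemma}\label{l:local}
Let $w\in C(\bar\D)$ solve \eqref{lin} in $\D$ with $V\le M$. Suppose that
$w=O(|z|^n)$ for some integer $n\ge0$. Then
\begin{equation}\label{schwarz}
 |w(z)|\le2e^{3M}\|w\|\,|z|^n .
\end{equation}
Furthermore $w=h+r$, where $h\in C(\bar\D)$ is harmonic, $h=O(|z|^n)$, and
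\begin{equation}\label{rem}
 |r(z)|\le\frac{2Me^{3M}}{n+1}\,\|w\|\,|z|^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j\le n$ put $b_j=\sup|z|^{-j}|w(z)|<\infty$. For
$t\in\C\setminus[1,\infty)$ let
$$E_j(t):=\log|1-t|+\re\sum_{l=1}^j\frac{t^l}l
 =-\re\int_0^1\frac{t^{j+1}s^j}{1-st}\,ds,$$
and define
$$r_j(z):=\frac1{2\pi}\int_\D E_j(z/\zeta)\,(Vw)(\zeta)\,dA(\zeta).$$
This is the logarithmic potential of $Vw$ plus a harmonic polynomial.
Therefore $h_j:=w-r_j$ is harmonic in $\D$ and continuous in $\bar\D$. Since
$$|E_j(z/\zeta)|\le\frac{|z|^{j+1}}{|\zeta|^j}\int_0^1\frac{s^j\,ds}{|\zeta-sz|},
 \qquad\int_\D\frac{dA(\zeta)}{|\zeta-sz|}\le2\pi,$$
we have $|r_j(z)|\le Mb_j|z|^{j+1}/(j+1)$.

If $j<n$ then $h_j=O(|z|^{j+1})$, and the Schwarz lemma for harmonic functions
gives $|h_j(z)|\le2\|h_j\||z|^{j+1}$. Hence
$$b_{j+1}\le2b_0+\frac{3M}{j+1}\,b_j .$$
By induction $b_j\le2b_0\sum_{l\le j}(3M)^l/l!$, which proves \eqref{schwarz}.
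Finally take $h=h_n$ and $r=r_n$.
\end{proof}

By \eqref{schwarz} and scaling, a solution in $\Omega$ which vanishes to
infinite order at a point vanishes in every disc in $\Omega$ centered at that
point, and hence in $\Omega$. So every solution $w\not\equiv0$ has a finite
\emph{order} $n$ at $x_0$:
\begin{equation}\label{order}
 w(x)=\re\big(c(x-x_0)^n\big)+O(|x-x_0|^{n+1}),\qquad c\neq0,
\end{equation}
with $c$ real if $n=0$.

\begin{lemma}\label{l:nodal}
Let $w\not\equiv0$ solve \eqref{lin} in $\Omega$. Let $I\subset\bd$ be a
relatively open set with at most $k$ components. Suppose that

\textup{(i)} $\liminf_{x\to y}w(x)\ge0$ for every $y\in I$;

\textup{(ii)} the closure of every component of $\{w>0\}$ meets $I$.

\noindent Then the order of $w$ at $x_0$ is at most $k$.
\end{lemma}

\begin{proof}
Suppose that the order is $n>k$. By \eqref{order} there are $2n$ short
segments issuing from $x_0$ on which, $x_0$ apart, $w$ is alternately positive
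and negative. Choose $\eps>0$ so that $w<-\eps$ at the far end of each
negative segment.

Each of the $n$ positive segments lies in a component of $\{w>0\}$. By (ii),
two of these segments lie in components $D_1,D_2$ (possibly equal) whose
closures meet the same component of $I$. Let $J\subset I$ be a compact arc
meeting $\bar D_1$ and $\bar D_2$. For small $\delta$ the set
$J_\delta=\{x\in\Omega:\dist(x,J)<\delta\}$ is connected and misses the $2n$
segments. By (i) we may also assume that $w>-\eps$ in $J_\delta$.

Join the far ends of the two segments by a polygonal path in the connected
open set $D_1\cup J_\delta\cup D_2$. Together with the two segments it forms a
closed curve $\Gamma\subset\Omega$ on which $w>-\eps$. Near $x_0$ this curve
consists of the two segments only, and it meets the negative segments only at
$x_0$. The winding numbers of $\Gamma$ on its two sides at $x_0$ differ by
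one, and there is a negative segment on each side. Therefore the far end of
some negative segment lies in a bounded component $O$ of $\C\setminus\Gamma$.
As $\Omega$ is simply connected, $\bar O\subset\Omega$. The maximum principle
gives $w\ge-\eps$ in $O$, which contradicts the choice of $\eps$.
\end{proof}

\begin{lemma}\label{l:proj}
Let $0\le V\in C(\bar\Omega)$, $f\in C(\T)$ and $k\ge0$. There is a unique
$p=:\Pi^V_kf\in\CT_k$ such that the solution of \eqref{lin} with boundary
values $f-p$ is $O(|x-x_0|^{k+1})$. It depends continuously on $V$. If
$f\in C^{2k}(\T)$ then
\begin{equation}\label{apriori}
 \|\Pi^V_kf\|\le C_k\|f\|_{C^{2k}(\T)},
\end{equation}
where $C_k$ is independent of $V$.
\end{lemma}

\begin{proof}
We first observe:
\begin{quote}
$(*)$ If $w\in C(\bar\Omega)$ solves \eqref{lin} and $w=O(|x-x_0|^{k+1})$,
then $w$ has at least $2k+2$ zeros on $\bd$.
\end{quote}
Otherwise, after a change of sign, $I=\{y\in\bd:w(y)>0\}$ has at most $k$
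components. Condition (ii) of Lemma \ref{l:nodal} holds by the maximum
principle, and that lemma gives a contradiction.

Uniqueness follows from $(*)$. For existence, consider the solutions with
boundary values $\lambda f-p$, where $(\lambda,p)$ ranges over the
$(2k+2)$-dimensional space $\R\times\CT_k$. By \eqref{order}, such a solution
is $O(|x-x_0|^{k+1})$ once $1+2k$ real linear conditions are imposed in
succession. Some $(\lambda,p)\ne0$ satisfies them, and $\lambda\neq0$ by $(*)$.

Let $V_n\to V$ uniformly and put $p_n=\Pi^{V_n}_kf$. By \eqref{schwarz}, the
property of being $O(|x-x_0|^{k+1})$ passes to uniform limits of solutions
with these potentials. If $\{p_n\}$ were unbounded, dividing by $\|p_n\|$
would give in the limit a non-zero element of $\CT_k$ violating $(*)$. So
$\{p_n\}$ is bounded, and its only cluster point is $\Pi_k^Vf$.

If \eqref{apriori} fails, then by $(*)$ there are $f_n\to0$ in $C^{2k}(\T)$
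and $p_n\to p\ne0$ in $\CT_k$ such that $f_n-p_n$ has at least $2k+1$ zeros.
By Rolle's theorem $p$ has at least $2k+1$ zeros counted with multiplicity,
which is impossible.
\end{proof}

\section{Preliminaries: on the equation $-\Delta u+g(u)=0$}

In Sections 3--5, $g$ satisfies \eqref{g} and `solution' refers to
\eqref{geq}. We use the Keller--Osserman theorem in the following form. For
every disc $B$ there is a constant $C_B$ such that every continuous $w\ge0$
with $\Delta w\ge g(w)$ in $\mathcal D'(B)$ satisfies $w\le C_B$ in the
concentric disc $B'$ of half the radius. This applies to $|u|$ if $u$ is a
solution. Consequently every sequence of solutions, defined in domains which
exhaust $\Omega$, has a subsequence converging to a solution in $\Omega$.

The difference of two solutions $u,v$ satisfies \eqref{lin} with
\begin{equation}\label{Vuv}
 V=V[u,v]:=\int_0^1g'(su+(1-s)v)\,ds .
\end{equation}
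In particular $(u-v)^+$ is subharmonic and $\|S(f_1)-S(f_2)\|\le\|f_1-f_2\|$.
From \eqref{schwarz} we obtain:

\begin{lemma}\label{l:contact}
\textup{(i)} If $u,v$ are solutions and $u\sim_kv$ for all $k$, then $u=v$.

\textup{(ii)} If solutions $u_n,v_n$ converge to $u,v$ uniformly near $x_0$
and $u_n\sim_kv_n$, then $u\sim_kv$.
\end{lemma}

\begin{lemma}\label{l:barrier}
Let $B$ be a disc centered at $y\in\bd$. There is a function $h_B\geq0$ in
$\Omega\cap B'$, tending to zero at $y$, with the following property. Let
$u,v$ be solutions in an open set $O\subset\Omega\cap B$ such that
$(u-v)^+\to0$ at every point of $B\cap\partial O$. Then $u-v\le h_B$ in
$O\cap B'$.
\end{lemma}

\begin{proof}
Since $g'$ is even and non-decreasing on $[0,\infty)$,
$$g(s)-g(t)\ge2g\big((s-t)/2\big)\qquad\text{for }s\ge t .$$
Let $w=\frac12(u-v)^+$ in $O$ and $w=0$ in $B\setminus O$. Then $w$ is
continuous. Applying Kato's inequality to $(u-v-\eps)^+$ and letting
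$\eps\to0$, we get $\Delta w\ge g(w)$ in $B$. Thus $w\le C_B$ in $B'$, $w$ is
subharmonic, and $w=0$ outside $\Omega$. If $r$ is the radius of $B'$, we may
take for $h_B$ the harmonic function in $\Omega\cap B'$ with boundary values
$2C_B|x-y|/r$.
\end{proof}

For small $t\ge0$ the set $\Omega_t=\{x\in\Omega:\rho(x)>t\}$ is a simply
connected $C^2$ domain containing $x_0$. We identify $\partial\Omega_t$ with
$\T$ by normal projection onto $\bd$, and denote by $S_t(f)$ the solution in
$\Omega_t$ with boundary values $f$. In Section 2 the identification of the
boundary with $\T$ could be any homeomorphism. So the results of that section
hold in $\Omega_t$.

\begin{lemma}\label{l:limits}
Let $0\le t_n\to0$ and $p_n\in\CT_k$.

\textup{(i)} If $p_n\to p$ then $S_{t_n}(p_n)\to S(p)$.

\textup{(ii)} If $\|p_n\|\to\infty$ and $p_n/\|p_n\|\to p$, then every cluster
point $u$ of $\{S_{t_n}(p_n)\}$ satisfies
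\begin{equation}\label{pm}
 u=+\infty\ \text{ on }\{p>0\},\qquad u=-\infty\ \text{ on }\{p<0\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) By the maximum principle,
$|S_{t_n}(p_n)-S(p)|\le\sup_{\partial\Omega_{t_n}}|p_n-S(p)|\to0$.

(ii) Let $p(y)>0$, let $B$ be a small disc centered at $y$, and let $A$ be a
constant. For large $n$ we have $p_n\ge A$ on $B\cap\partial\Omega_{t_n}$. By
Lemma \ref{l:barrier}, $S_{t_n}(A)-S_{t_n}(p_n)\le h_B$. By (i),
$S(A)-u\le h_B$, so that $\liminf_{x\to y}u\ge A$. As $A$ is arbitrary,
$u\to+\infty$ at $y$. The case $p(y)<0$ is symmetric.
\end{proof}

\section{Solutions of finite type}

\begin{lemma}\label{l:tilt}
Let $u,v$ be solutions in $\Omega$ and $y\in\bd$. Then $(u-v)^+\to0$ at $y$ in
each of the following cases:

\textup{(i)} $v=+\infty$ on a neighborhood of $y$ in $\bd$;

\textup{(ii)} $u=-\infty$ on a neighborhood of $y$ in $\bd$;

\textup{(iii)} there are open arcs ending at $y$, on opposite sides of $y$,
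such that $u=-\infty$ on one and $v=+\infty$ on the other.
\end{lemma}

\begin{proof}
It suffices to find a disc $B$ centered at $y$ and rigid motions
$R_\eps\to\mathrm{id}$ such that
\begin{equation}\label{moved}
 u-v\circ R_\eps^{-1}\to-\infty\quad\text{at every point of }
 B\cap\partial(\Omega\cap R_\eps\Omega).
\end{equation}
Indeed, Lemma \ref{l:barrier} then gives $u-v\circ R_\eps^{-1}\le h_B$.
Letting $\eps\to0$ we get $u-v\le h_B$ in $\Omega\cap B'$.

Choose coordinates in which $y=0$ and, near $0$, $\Omega=\{x_2>\psi(x_1)\}$
with $\psi\in C^2$ and $\psi(0)=\psi'(0)=0$. In case (i) let $R_\eps$ be the
translation by $(0,\eps)$. Case (ii) follows from (i), applied to the pair
$(-v,-u)$.

In case (iii) we may assume that $u=-\infty$ on the side $x_1<0$ and
$v=+\infty$ on the side $x_1>0$. Let $R_\eps$ be the rigid motion with
rotation angle $\eps>0$ which maps $(\eps^2,\psi(\eps^2))$ to
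$$P_\eps:=(-\eps^2,\psi(-\eps^2)).$$
Near $0$ we have $R_\eps\Omega=\{x_2>\psi_\eps(x_1)\}$. If $|x_1|\le r$ and
$R_\eps(s,\psi(s))=(x_1,\psi_\eps(x_1))$, then $|s-x_1|\le C(\eps^2+\eps r)$.
Hence
$$\arctan\psi_\eps'(x_1)=\arctan\psi'(s)+\eps
 \ge\arctan\psi'(x_1)+\eps-C'(\eps^2+\eps r).$$
Fix a small $r<1/(2C')$ and let $B$ have radius $r$. For small $\eps$ the
function $\psi_\eps-\psi$ is strictly increasing on $[-r,r]$ and vanishes at
$-\eps^2$.

Now consider a point of $B\cap\partial(\Omega\cap R_\eps\Omega)$. If it is to
the right of $P_\eps$, it lies in $\Omega$, so $u$ is finite there, while
$v\circ R_\eps^{-1}\to+\infty$. If it is to the left of $P_\eps$, it lies in
$R_\eps\Omega$, so $v\circ R_\eps^{-1}$ is finite there, while $u\to-\infty$.
At $P_\eps$ itself, $u\to-\infty$ and $v\circ R_\eps^{-1}\to+\infty$. This
proves \eqref{moved}.
\end{proof}

\begin{prop}\label{p:Up}
Two solutions of finite type which have the same boundary values outside a
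finite set are equal. For every non-zero trigonometric polynomial $p$ there is
a unique solution $U_p$ satisfying \eqref{pm}, and
$U_p=\lim_{n\to\infty}S(np)$.
\end{prop}

\begin{proof}
First we show:

\smallskip\noindent\emph{Assertion 1.} If a solution $v$ equals $+\infty$ on a
punctured neighborhood of $y$ in $\bd$, then $v\to+\infty$ at $y$.

\smallskip
By Lemma \ref{l:limits}(ii) there is a solution $v_0$ which equals $-\infty$
on one side of $y$ and $+\infty$ on the other. Lemma \ref{l:tilt}(iii) applies
to both pairs $(v_0,v)$ and $(-v_0,v)$. Hence $v\ge|v_0|-o(1)$ near $y$, and
$v$ is bounded below there. For every constant $A$, the subharmonic function
$(S(A)-v)^+$ is then bounded near $y$ and tends to zero at the nearby boundary
points other than $y$. By Lindel\"of's maximum principle it also tends to zero
at $y$. This proves the assertion. The same holds for $-\infty$.

Now let $u,v$ be as in the first statement. By the assertion, at every point
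of $\bd$ one of the three cases of Lemma \ref{l:tilt} applies. Thus the
subharmonic function $(u-v)^+$ tends to zero on all of $\bd$, and $u\le v$. By
symmetry $u=v$. The second statement now follows from Lemma
\ref{l:limits}(ii).
\end{proof}

Given distinct points $\theta_1,\dots,\theta_{2m}$, the polynomials
$$\pm\prod_{j=1}^{2m}\sin\frac{\theta-\theta_j}2\in\CT_m$$
change sign exactly at these points. Therefore Proposition \ref{p:Up} proves
Theorem \ref{T1}(a). It also shows that the solutions of type at most $k$ are
precisely the $U_p$ with $0\ne p\in\CT_k$. These solutions are rigid in the
following sense.

\begin{prop}\label{p:rigid}
Let $p$ be a non-zero trigonometric polynomial and let $v$ be a solution with
$v\sim_kU_p$. Suppose that either

\textup{(i)} $p\in\CT_k$, or

\textup{(ii)} $v=U_{\tilde p}$ and $p-\tilde p\in\CT_k$.

\noindent Then $v=U_p$.
\end{prop}

\begin{proof}
If $p_1<p_2$ on $\T$, then at each point $p_1<0$ or $p_2>0$. So
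$U_{p_1}\le U_{p_2}$ by Lemma \ref{l:tilt}. It follows that, as
$s\downarrow0$, $U_{p-s}$ increases to a solution which satisfies \eqref{pm}.
Thus
\begin{equation}\label{mono}
 U_{p-s}\uparrow U_p .
\end{equation}

Put $d=p$ in case (i) and $d=p-\tilde p$ in case (ii). We may assume that
$d\ne0$, so that $d$ has at most $2k$ zeros. Changing all signs if necessary,
we may assume that $I=\{d>0\}$ has at most $k$ components. We check the
hypotheses of Lemma \ref{l:nodal} for $w=U_p-v$.

At a point of $I$ we have $p>0$ or, in case (ii), $\tilde p<0$. By Lemma
\ref{l:tilt}, $\liminf w\ge0$ at this point.

Suppose that $D$ is a component of $\{w>0\}$ with $\bar D\cap I=\emptyset$,
and let $s>0$ be small. At a point of $\bar D\cap\bd$ we have $d\le0$. Hence
$p-s<0$ or, in case (ii), $\tilde p>0$. By Lemma \ref{l:tilt},
$(U_{p-s}-v)^+\to0$ at this point. On $\partial D\cap\Omega$ we have
$U_{p-s}\le U_p=v$. Therefore $U_{p-s}\le v$ in $D$. By \eqref{mono}, $w\le0$
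in $D$, a contradiction.

So both hypotheses hold. Since $w=O(|x-x_0|^{k+1})$, we conclude that
$w\equiv0$.
\end{proof}

\section{Classification of the solutions in plane domains}

In this section we complete the proof of Theorem \ref{T1}. We need two more
lemmas.

\begin{lemma}\label{l:interp}
Let $f_1,f_2\in C^\infty(\T)$ and $k\ge0$. There is a unique $p\in\CT_k$ such
that $S(f_1+p)\sim_kS(f_2)$, and
\begin{equation}\label{interp}
 \|p\|\le C_k\|f_2-f_1\|_{C^{2k}(\T)}.
\end{equation}
The same holds with $S_t$ in place of $S$.
\end{lemma}

\begin{proof}
For $p\in\CT_k$ put $V_p=V[S(f_2),S(f_1+p)]$. The function $S(f_2)-S(f_1+p)$
solves \eqref{lin} with potential $V_p$ and boundary values $f_2-f_1-p$. Thus
the required relation is equivalent to
$$p=\Pi_k^{V_p}(f_2-f_1).$$
By Lemma \ref{l:proj} the right hand side is a continuous function of
$p\in\CT_k$, with values in the ball \eqref{interp}. By Brouwer's theorem it
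has a fixed point.

If $p,p'$ both satisfy the relation, then $S(f_1+p)-S(f_1+p')$ is
$O(|x-x_0|^{k+1})$ and has boundary values in $\CT_k$. By $(*)$, $p=p'$.
\end{proof}

\begin{lemma}\label{l:alt}
Let $u$ be a solution and $k\ge0$. Exactly one of the following holds:

\textup{(i)} $u$ is of type at most $k$;

\textup{(ii)} there is $p\in\CT_k$ such that $S(p)\sim_ku$.

\noindent In case \textup{(ii)}, $p$ is unique. We denote it by $p_k(u)$ and
its top coefficient by $\gamma_k(u)$.
\end{lemma}

\begin{proof}
If both held, Proposition \ref{p:rigid}(i) would give $S(p)=u$, although $u$
is unbounded. Uniqueness in (ii) follows from Lemma \ref{l:interp}.

Let $t_n\downarrow0$ and choose $f_n\in C^\infty(\T)$ with $|f_n-u|\le1/n$ on
$\partial\Omega_{t_n}$. Then $S_{t_n}(f_n)\to u$. By Lemma \ref{l:interp}
there are $\pi_n\in\CT_k$ with
$$S_{t_n}(\pi_n)\sim_kS_{t_n}(f_n).$$
If a subsequence of $\{\pi_n\}$ converges, then Lemmas \ref{l:limits}(i) and
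\ref{l:contact} give (ii). Otherwise, along a subsequence,
$\|\pi_n\|\to\infty$ and $\pi_n/\|\pi_n\|\to p$. By Lemma \ref{l:limits}(ii)
and Proposition \ref{p:Up}, $S_{t_n}(\pi_n)\to U_p$. Hence $U_p\sim_ku$, and
$u=U_p$ by Proposition \ref{p:rigid}(i).
\end{proof}

We can now describe the algorithm that recovers a solution from its
coefficients. Given $\gamma_0\in\R$ and $\gamma_1,\gamma_2,\ldots\in\C$, put
$p_0=\gamma_0$ and define $p_k$ for $k\ge1$ by
\begin{equation}\label{rec}
 p_k\in\re(\gamma_ke^{ik\theta})+\CT_{k-1},\qquad
 S(p_k)\sim_{k-1}S(p_{k-1}).
\end{equation}
By Lemma \ref{l:interp}, these conditions determine exactly one $p_k$. The
polynomials $p_k(u)$ of a solution, as far as they exist, satisfy \eqref{rec}
with $\gamma_k=\gamma_k(u)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Part (a) was proved in Section 4.

(b) Existence and uniqueness of $p_k(u)$ follow from Lemma \ref{l:alt}. We
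have $S(p_k(u))\sim_ju$ for $k\ge j$. By Lemma \ref{l:contact}, $u$ is the
only cluster point of $\{S(p_k(u))\}$. By compactness the sequence converges
to $u$.

(c) The coefficients determine the polynomials through \eqref{rec}. By (b),
the map is injective.

Given any sequence $(\gamma_k)$, define $p_k$ by \eqref{rec} and let $u$ be a
cluster point of $\{S(p_k)\}$. Since $S(p_k)\sim_jS(p_j)$ for $k\ge j$, we have
$u\sim_jS(p_j)$ for every $j$. By Lemma \ref{l:alt}, $u$ is not of finite type
and $p_j(u)=p_j$. Thus the map is surjective.

Next let $u_n,u$ be solutions which are not of finite type. Suppose that
$u_n\to u$, and fix $k$. If $\{p_k(u_n)\}$ were unbounded, we would obtain
$u=U_p$ as in the proof of Lemma \ref{l:alt}. So this sequence is bounded, and
each of its cluster points $p$ satisfies $S(p)\sim_ku$. Hence
$p_k(u_n)\to p_k(u)$.

Conversely, suppose that $\gamma_k(u_n)\to\gamma_k(u)$ for every $k$. We show
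by induction that $p_k(u_n)\to p_k(u)$. If this holds for $k-1$, then
$\{p_k(u_n)\}$ is bounded by \eqref{rec} and \eqref{interp}. Its cluster
points satisfy the conditions \eqref{rec} which characterize $p_k(u)$, so it
holds for $k$. Consequently every cluster point $v$ of $\{u_n\}$ satisfies
$v\sim_kS(p_k(u))\sim_ku$ for all $k$. Thus $u_n\to u$.

(d) Denote by $s_kf\in\CT_k$ the $k$-th partial sum of the Fourier series of
$f$, and let
$$K_k=\{p\in\CT_k:\|p-s_kf\|\le1\}.$$
For $p\in K_k$ put $V_p=V[S(f),S(p)]$ and $\tilde p=\Pi_k^{V_p}f$. Let $w$
solve \eqref{lin} with potential $V_p$ and boundary values $f-\tilde p$. Then
$w\circ\Phi=O(|z|^{k+1})$, and this function solves \eqref{lin} in $\D$ with
potential $|\Phi'|^2\,V_p\circ\Phi$. By Kellogg's theorem $\Phi'$ is bounded.
As $\{s_kf\}$ is bounded, this potential is bounded independently of $k$ and
$p$.

By Lemma \ref{l:local} with $n=k+1$, we have $f-\tilde p=h+r$ on $\T$, where
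$s_kh=0$ and $\|r\|\le C\|f-\tilde p\|/(k+2)$. The operator norm of $s_k$ is at
most $C\log(k+2)$. Therefore
$$\|s_kf-\tilde p\|=\|s_kr\|\le C\,\frac{\log(k+2)}{k+2}\,
 \big(\|f-s_kf\|+\|s_kf-\tilde p\|\big).$$
For large $k$ it follows that $\|s_kf-\tilde p\|\le\|f-s_kf\|\le1$. So the
continuous map $p\mapsto\tilde p$ sends $K_k$ into itself and has a fixed
point. This fixed point is $p_k(u)$. Hence
$\|p_k(u)-f\|\le2\|f-s_kf\|\to0$.
\end{proof}

Finally we place the solutions of finite type in the same scheme. Those of
type $0$ are $U_1$ and $U_{-1}$, which correspond to $\gamma_0=\pm\infty$. A
solution $u$ of type $m\ge1$ has coefficients
$\gamma_0(u),\dots,\gamma_{m-1}(u)$, by Lemma \ref{l:alt}. Moreover $u=U_p$
for a unique $p\in\CT_m$ whose top coefficient $\omega(u)$ has modulus one. We
regard $\omega(u)$ as the direction of an infinite coefficient $\gamma_m$.

\begin{prop}\label{p:term}
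For $m\ge1$, the map $u\mapsto(\gamma_0(u),\dots,\gamma_{m-1}(u),\omega(u))$
is a bijection of the set of solutions of type $m$ onto
$\R\times\C^{m-1}\times\{\omega:|\omega|=1\}$.
\end{prop}

\begin{proof}
If $U_p$ and $U_{\tilde p}$, normalized as above, have the same image, then
$U_p\sim_{m-1}U_{\tilde p}$ and $p-\tilde p\in\CT_{m-1}$. They are equal by
Proposition \ref{p:rigid}(ii).

Given $(\gamma_0,\dots,\gamma_{m-1},\omega)$, define $p_0,\dots,p_{m-1}$ by
\eqref{rec}, and let $\pi_n$ be the next polynomial when $\gamma_m=n\omega$.
Along a subsequence, $\pi_n/\|\pi_n\|\to p\in\CT_m$ and $S(\pi_n)\to U_p$. Then
$U_p\sim_{m-1}S(p_{m-1})$. By Lemma \ref{l:alt}, $U_p$ is of type exactly $m$
and has the coefficients $\gamma_0,\dots,\gamma_{m-1}$. In particular the top
coefficient of $p$ is not zero. So it is a positive multiple of $\omega$.
\end{proof}

\section{Classification of the solutions of submaximal growth}

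In the rest of the paper $\Omega\subset\R^N$ is a bounded $C^\infty$ domain,
$g(u)=|u|^{q-1}u$, and $\GG$ is the Green operator of $-\Delta$.

For $s>0$ let $X_s$ be the space of $v\in C(\Omega)$ with
$\|v\|_s:=\sup\rho^s|v|<\infty$. Let $X^0_s$ be the closure of $C_c(\Omega)$
in $X_s$; it consists of the functions which are $o(\rho^{-s})$. A harmonic
function is bounded by a power of $1/\rho$ if and only if it has a weak
boundary value, and it is then the Poisson integral of this distribution
\cite{St}. Therefore $\PP$ identifies $\CB$ with the space of harmonic
functions in $X_a^0$.

The operator $\GG$ is not defined on $X_{a+2}$. We replace it by another right
inverse of $\Delta$, obtained by the classical device of subtracting a Taylor
polynomial from the kernel.

\begin{lemma}\label{l:R}
There is a linear operator $\CR:X_{a+2}\to X_a$ with $\Delta\CR F=F$ such
that, for $0<s\le a$, $\CR$ maps $X_{s+2}$ boundedly into $X_s$ and maps
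$X^0_{s+2}$ into $X_s^0$.
\end{lemma}

\begin{proof}
Choose a constant $L$ and a Borel map $y\mapsto y^*$ on $\Omega$ such that
$|y-y^*|\le L\rho(y)$ and $\dist(y^*,\Omega)\ge\rho(y)/L$. Let $E$ be the
fundamental solution of $\Delta$, fix an integer $m\ge a+2$, and put
$$R(x,y)=E(x-y)-\sum_{|\alpha|<m}\frac{(y^*-y)^\alpha}{\alpha!}\,
 \partial^\alpha E(x-y^*).$$
The sum is harmonic in $x\in\Omega$. If $|x-y|\ge2L\rho(y)$, Taylor's formula
gives $|R|\le C\rho(y)^m|x-y|^{2-N-m}$. If $|x-y|\le2L\rho(y)$, then $|x-y^*|$
is comparable to $\rho(y)$ and $|R|\le C\rho(y)|x-y|^{1-N}$, also when $N=2$.
Since $\rho(x)\le\rho(y)+|x-y|$, in both cases
$$|R(x,y)|\,\rho(y)^{-s-2}\le C|x-y|^{1-N}\big(\rho(x)+|x-y|\big)^{-s-1}.$$
The integral of the right hand side over $y\in\R^N$ is $C_s\rho(x)^{-s}$. So
$\CR F(x)=\int_\Omega R(x,y)F(y)\,dy$ is bounded from $X_{s+2}$ to $X_s$, and
$\Delta\CR F=F$. If $F\in C_c(\Omega)$ then $\CR F$ is bounded. The last
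statement follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\eps>0$ so that $\eps\CR:X_{a+2}\to X_a$ has norm at most $1/2$. Put
$$\tilde g(x,t)=\int_0^t\min\big(g'(r),\eps\rho(x)^{-2}\big)\,dr,$$
and consider the equation
\begin{equation}\label{trunc}
 -\Delta v+\tilde g(x,v)=0 .
\end{equation}
The function $\tilde g$ is non-decreasing in $t$. If $v\in X_a^0$ then
$g'(v)=o(\rho^{-2})$, so that $\tilde g(x,v)=g(v)$ near $\bd$.

\smallskip\noindent\emph{Step 1.} The map $v\mapsto\CR\tilde g(\cdot,v)$ is a
contraction of $X_a^0$. Hence
$$v\longmapsto h=v-\CR\tilde g(\cdot,v)$$
is a bi-Lipschitz bijection of $X_a^0$. Clearly $v$ solves \eqref{trunc} if
and only if $h$ is harmonic.

\smallskip\noindent\emph{Step 2.} Let $u\in X_a^0$ solve \eqref{eq}. Then
$F=g(u)-\tilde g(\cdot,u)\in C_c(\Omega)$. The functions $u+\GG|F|$ and
$u-\GG|F|$ are a supersolution and a subsolution of \eqref{trunc}. Between
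them lies a solution $v$ of \eqref{trunc}, and
\begin{equation}\label{match}
 u-v\to0\quad\text{at }\bd .
\end{equation}
By the maximum principle, $v$ is the only solution of \eqref{trunc} with this
property. The same argument applies with the two equations interchanged. So
\eqref{match} defines a bijection between their solutions in $X_a^0$.

If $u_n\to u$ in $X_a^0$, the corresponding $F_n$ are uniformly bounded and
supported in a fixed compact set. Thus $|u_n-v_n|\le C\rho$. By interior
estimates and uniqueness, $u_n-v_n\to u-v$ locally uniformly, and hence
uniformly. By symmetry, the bijection is a homeomorphism.

\smallskip\noindent\emph{Step 3.} Define $T_u$ by $\PP T_u=h$. By Steps 1 and
2, $u\mapsto T_u$ is a homeomorphism onto $\CB$, and $T_0=0$. For two
solutions put $w=v_1-v_2$. It differs from $u_1-u_2$ by a bounded function,
and
$$w-\CR(Ww)=h_1-h_2,\qquad
 W=\int_0^1\partial_t\tilde g(\cdot,v_2+rw)\,dr\in X_2^0 .$$
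If $w\in X_s$ then $\CR(Ww)\in X_s^0$. This gives the direct implication and
the asymptotic formula.

Conversely, let $h_1-h_2\in X_s$. Write $W=W_1+W_2$, with $W_1\in C_c(\Omega)$
and $\|W_2\|_2$ so small that $z\mapsto\CR(W_2z)$ is a contraction of both
$X_s$ and $X_a$. Then $w-\CR(W_2w)\in X_s$, and the Neumann series shows that
$w\in X_s$.
\end{proof}

\section{Solutions with prescribed weak boundary values}

Let $H^{-s}$ denote the Sobolev spaces on $\bd$, and fix $t_0>0$ so that
$(y,t)$ are coordinates for $0\le t\le t_0$. We use three standard estimates
for smooth domains, where $P$ is the Poisson kernel:
\begin{gather}
 \int_{\bd}|\nabla_y^jP(x,y)|\,dS(y)\le C_j\rho(x)^{-j},\label{P1}\\
 \|\PP f(\cdot,t)\|_{H^{-2}}\le C\|f\|_{H^{-2}}\qquad(0\le t\le t_0),\label{P2}\\
 \GG[F(\rho)]\le C\int_0^\infty F(t)\,t\,dt\qquad
 (F\ge0\text{ non-increasing}).\label{P3}
\end{gather}
For $1\le i\le N$ let $m_i(y)$ be the length of the tangential gradient of the
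coordinate function $y_i$ on $\bd$. Since $\sum m_i^2=N-1$, the open sets
$O_i=\{m_i>1/2\}$ cover $\bd$.

The next lemma says that a change $\phi$ of the boundary values can be hidden
from the interior by an oscillating boundary layer which is weakly small.

\begin{lemma}\label{l:layer}
There is $C=C(\Omega,q)$ with the following property. For $f\in C(\bd)$,
$\phi\in C_c(O_i)$ and $\eta>0$, there is a harmonic function
$h\in C(\bar\Omega)$ such that $u=S(f)$ and $u'=S(f+\phi+h)$ satisfy
\begin{gather}
 |u'-u|\le\eta\ \text{ where }\rho\ge\eta,\qquad
 \|u'-u-h\|\le C\|\phi\|+\eta,\label{L1}\\
 \rho^{2/q}|h|\le C\|\phi\|^{1/q}+\eta,\qquad
 \sup_{0\le t\le t_0}\|h(\cdot,t)\|_{H^{-2}}\le\eta .\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
We take $i=1$ and write $m=m_1$. Put
$$H(\theta,\tau)=e^{-\tau}\cos\theta+be^{-2\tau}\cos2\theta,\qquad
 \kappa(b)=\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}g(H)\,\tau\,d\theta\,d\tau .$$
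Then $\kappa(0)=0$ and
$$\kappa'(0)=\frac q{2\pi(q+1)^2}\int_0^{2\pi}|\cos\theta|^{q-1}\cos2\theta\,d\theta>0,$$
because $\cos2\theta$ has mean zero and is an increasing function of
$|\cos\theta|$. Fix $b$ with $\kappa=\kappa(b)>0$.

Since $S$ does not increase distances in the supremum norm, we may replace
$\phi$ by a uniform approximation. So we assume that
$$\phi=\kappa\,m^{-2}g(A),\qquad A\in C_c^\infty(O_1).$$
Then $\|A\|\le C\|\phi\|^{1/q}$. For $\ell>0$ let
$$h_\ell=\ell^{-2/q}\,\PP\big[A(y)H(y_1/\ell,0)\big].$$
We show that $h=h_\ell$ has the required properties for small $\ell$. Below,
$o(1)$ refers to $\ell\to0$.

\smallskip\noindent\emph{Step 1: size of $h_\ell$.} The phase $y_1$ has no
critical point on the support of $A$. Two integrations by parts show that the
boundary values of $h_\ell$ are $O(\ell^{2-2/q})$ in $H^{-2}$. Four
integrations by parts in the Poisson integral, with \eqref{P1}, give
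$$\ell^{2/q}|h_\ell|\le C(\ell/\rho)^4\big(\|A\|+\rho\|A\|_{C^4}\big).$$
Also $\ell^{2/q}|h_\ell|\le C\|A\|$. Therefore
\begin{equation}\label{decay}
 |h_\ell|\le\big(C\|A\|+o(1)\big)\,\ell^{-2/q}(1+\rho/\ell)^{-3}.
\end{equation}
In view of \eqref{P2} this proves \eqref{L2}. It also shows that $h_\ell\to0$
locally uniformly and, by \eqref{P3}, that
\begin{equation}\label{Gh}
 \|\GG[|h_\ell|^q]\|\le C\|\phi\|+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the absorption in the layer.} Uniformly for
$y\in\bd$ and bounded $\tau$,
\begin{equation}\label{profile}
 \ell^{2/q}h_\ell(y,\ell\tau)=A(y)H\big(y_1/\ell,\,m(y)\tau\big)+o(1).
\end{equation}
To see this, dilate by $1/\ell$ about $y$. The function $\ell^{2/q}h_\ell$
becomes a uniformly bounded harmonic function in a domain tending to a half
space. Its boundary values are $A(y)H(y_1/\ell+\xi_1,0)+o(1)$, locally
uniformly in the tangent variable $\xi$. The unique bounded harmonic function
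in the half space with these values is $A(y)H(y_1/\ell+\xi_1,m(y)\tau)$, and
\eqref{profile} follows by compactness.

Substitute $t=\ell\tau$, and use \eqref{decay}, \eqref{profile} and averaging
in the fast variable $y_1/\ell$. For every $\psi\in C(\bar\Omega)$ we get
$$\int_\Omega\psi\,g(h_\ell)\,\rho\,dx\longrightarrow
 \int_{\bd}\psi\,\kappa\,m^{-2}g(A)\,dS=\int_{\bd}\psi\phi\,dS .$$
The Green function divided by $\rho$ extends continuously to $\bd$, with the
Poisson kernel as its boundary value. Hence
$$z_\ell:=\PP\phi-\GG[g(h_\ell)]\to0\quad\text{locally uniformly}.$$
By \eqref{Gh}, $\|z_\ell\|\le C\|\phi\|+o(1)$.

\smallskip\noindent\emph{Step 3: the error.} The function
$w_\ell=u+h_\ell+z_\ell$ has the same boundary values as $u'$, and
$$F_\ell:=\Delta w_\ell-g(w_\ell)=g(u)+g(h_\ell)-g(u+z_\ell+h_\ell).$$
Since $u+z_\ell$ is bounded independently of $\ell$, for every $\delta>0$
$$|F_\ell|\le\delta|h_\ell|^q+C_\delta\min(1,|h_\ell|)+|g(u+z_\ell)-g(u)| .$$
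The last two terms are uniformly bounded and tend to zero pointwise, so their
Green potentials tend to zero uniformly. With \eqref{Gh} we obtain
$\|\GG|F_\ell|\|\to0$. By comparison, $|u'-w_\ell|\le\GG|F_\ell|$. This proves
\eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $0<\eps<\min(1,t_0)$. Choose $s\ge2$ with $T\in H^{-s}$, and
$T_n\in C(\bd)$ with $T_n\to T$ in $H^{-s}$. Let $\chi_i\in C_c(O_i)$ be a
partition of unity. Starting from $f_0=f$ we construct
$$f_j=f_{j-1}+\phi_j+h_j,\qquad u_j=S(f_j).$$

The steps are grouped in finite blocks. Suppose that the $n$-th block starts
from $f_{j_n}$. Choose an integer $K\ge1$ with $\|T_n-f_{j_n}\|\le K/n$. In
this block $\phi_j$ runs $K$ times through the list
$$\chi_1(T_n-f_{j_n})/K,\ \dots,\ \chi_N(T_n-f_{j_n})/K .$$
Put $\eta_0=\eps$. At step $j$ choose $0<\eta_j\le\eta_{j-1}/2$ so small that
\begin{equation}\label{eta}
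 \|u_{j-1}(\cdot,t)-f_{j-1}\|\le1/j\ \text{ for }t\le\eta_j,\qquad
 \eta_j^{2/q}\|f_{j-1}\|\le1/j .
\end{equation}
Let $h_j$ be given by Lemma \ref{l:layer} for $f_{j-1}$, $\phi_j$ and $\eta_j$.

Clearly $\|\phi_j\|\to0$. By \eqref{L2}, the $n$-th block ends within
$\eta_{j_n}$ of $T_n$ in $H^{-2}$. During this block, $f_j$ stays within
$C/n+\eta_{j_n}$ of the segment from $f_{j_n}$ to $T_n$, in the same norm.
Hence $f_j\to T$ in $H^{-s}$.

By \eqref{L1}, $\{u_j\}$ converges to a solution $u$, and $|u-u_j|\le\eta_j$
where $\rho\ge\eta_{j+1}$. In particular $|u-S(f)|\le\eps$ where
$\rho\ge\eps$. If $\eta_{j+1}\le t\le\eta_j$ and $j\ge1$, then \eqref{L1} and
\eqref{eta} give
$$\|u(\cdot,t)-f_{j-1}-h_j(\cdot,t)\|\le2\eta_j+C\|\phi_j\|+1/j .$$
The right hand side tends to zero. By \eqref{L2} and \eqref{eta} we conclude
that $u(\cdot,t)\to T$ in $H^{-s}$ and $t^{2/q}\|u(\cdot,t)\|\to0$ as $t\to0$.
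As $\eps$ is arbitrary, this proves (a).

(b) Let $u_1,u_2\in L^q_\rho$ have weak boundary value $T$, and put
$z=\GG[g(u_1)-g(u_2)]$. As $z$ is the Green potential of a function in
$L^1_\rho$, $z(\cdot,t)\to0$ in $L^1(\bd)$. The harmonic function $u_1-u_2+z$
has weak boundary value zero, so it vanishes. Thus $|u_1-u_2|=|z|$ is a
subharmonic function whose integrals over the surfaces $\{\rho=t\}$ tend to
zero. Hence $u_1=u_2$.
\end{proof}

\noindent\emph{Remark.} Since $2/q<a$, \eqref{decay} shows that $h_\ell\to0$
in $X_a$. On the other hand $S(f+\phi+h_\ell)\to S(f)$, which differs from
$S(f+\phi)$ if $\phi\ne0$. Thus the classical solution operator $S$ is
discontinuous for the norm of $\CB$ at every $f\in C(\bd)$. No continuous
parametrization of solutions by $\CB$ can extend it.

\end{document}
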